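\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{unnumthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{defns}[thm]{Definitions}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\hf}{\widehat{f}}
\newcommand{\hI}{\widehat{I}}
\newcommand{\ha}{\hat{a}}
\newcommand{\hmu}{\hat{\mu}}
\newcommand{\bH}{\overline{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\PC}{\mathrm{PC}}
\newcommand{\ingam}{\mathring{\gamma}}
\newcommand{\thr}[1]{\langle #1\rangle}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title{Measurable pseudo-Anosov maps from a folded disk}
\author{Claude}
\date{Autonomous unpublished manuscript}

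\begin{document}

\begin{abstract}
We give a short proof of the theorem of Boyland, de Carvalho and Hall that the
tent maps of slope $\lambda\in(\sqrt2,2]$ give rise to a continuous family of
measurable pseudo-Anosov homeomorphisms of the sphere. The family contains
pseudo-Anosov and generalized pseudo-Anosov maps, although its typical member is
neither. We thicken the tent map to an explicit map of a disk, sew up the
boundary of the disk by a single formula, and take an inverse limit. One
construction serves for every slope, and the proof relies only on standard
results about surfaces and about maps of the interval and the circle.
\end{abstract}

\maketitle

\section{Introduction}

Thurston's pseudo-Anosov maps~\cite{Thurston} stretch one measured foliation of a
surface and contract another. Their dilatations form a countable set, so a family
in which the dilatation varies continuously has to contain maps of a more general
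kind. The \emph{generalized} pseudo-Anosov maps of de Carvalho and
Hall~\cite{gpa} may have infinitely many singularities. In the \emph{measurable}
pseudo-Anosov maps of Boyland, de Carvalho and Hall~\cite{mpa}, the foliations
give way to \emph{turbulations}, which fill only a set of full measure and need
not admit any charts. The purpose of this paper is to give a simpler proof of the
main result of~\cite{mpa}.

\begin{unnumthm}[Boyland, de Carvalho and Hall]
There are homeomorphisms $F_\lambda\colon S^2\to S^2$, depending continuously on
$\lambda\in(\sqrt2,2]$, with the following properties.
\begin{enumerate}[(1)]
\item Every $F_\lambda$ is measurable pseudo-Anosov, with dilatation~$\lambda$.
\item $F_\lambda$ is pseudo-Anosov for $\lambda$ in a countably infinite discrete
set.
\item $F_\lambda$ is generalized pseudo-Anosov for $\lambda$ in an uncountable
dense set.
\item For $\lambda$ in a dense $G_\delta$ set of full measure, $F_\lambda$ is not
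generalized pseudo-Anosov, neither of its turbulations is locally regular at any
point, and a dense $G_\delta$ subset of $S^2$ is disjoint from its unstable
turbulation.
\item Every $F_\lambda$ is topologically transitive, has dense periodic points,
is ergodic for its ambient Oxtoby--Ulam measure, and has topological entropy
$\log\lambda$. In particular the $F_\lambda$ are pairwise non-conjugate.
\end{enumerate}
\end{unnumthm}

As in~\cite{mpa}, each $F_\lambda$ is a factor of the natural extension of the
core tent map of slope~$\lambda$.

\subsection*{A folded disk}
We replace the interval with a disk~$D$ fibered over it, and the tent map with a
map $H\colon D\to D$ which folds the disk and lays the two layers exactly over
it. The failure of $H$ to be injective has two sources: the fiber over the
turning point is collapsed, and an arc of $\partial D$ is zipped up. We identify
two points of $\partial D$ when a certain continuous function takes the same
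values along their orbits. This turns $D$ into a sphere, on which $H$ does nothing
worse than collapse one arc. The inverse limit of this sphere map is again a
sphere, and $F_\lambda$ is the shift on it.

The identifications are defined by a closed condition which is continuous
in~$\lambda$, so the continuity of the family needs no case analysis. The
turbulations are obtained for all $\lambda$ at once, as increasing unions of
arcs. To find charts we pull a point back until it lies away from the closure of
the critical orbit, where the sphere is made of at most three half-rectangles.
This one observation deals with all of the generalized pseudo-Anosov parameters.

\subsection*{Connections with earlier work}
The proof in~\cite{mpa} rests on two earlier papers by the same authors. The
family, its continuity, the list of identifications which produce the sphere, and
the post-critically finite case come from~\cite{prime}. The measure theory and
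the structure of typical path components of the inverse limit come
from~\cite{typical}. The argument is divided into cases by the \emph{height} of
the tent map~\cite{HS}, and uses a classification of the dynamics of a circle
map, the \emph{outside map}, in each case. We assume no result from these papers,
and we need neither the classification nor any structure theory of inverse
limits.

We do use a number of their ideas. The outside map, the sewing of a boundary
along its orbits, and the assembly of the sphere from rectangles in the
post-critically finite case are from~\cite{gpa}. The use of Brown's theorem to
make surface homeomorphisms out of interval maps is due to Barge and
Martin~\cite{BM}, and the theorems of Moore and of Dyer and Hamstrom are applied
in~\cite{prime} to a different decomposition. The measures $\alpha_x$, the proof
of Lemma~\ref{lem:holonomy}, the recurrence argument for unstable lines, and the
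Baire category argument in Section~\ref{sec:dense} follow~\cite{typical}, which
in turn credits Su~\cite{Su} for the recurrence argument. The choice of fibers
and flat arcs as stream arcs, the proofs of tameness and transversality, and the
coordinates of Lemma~\ref{lem:rect} follow~\cite{mpa}. The simplification comes
from the disk model, and from the uniform arguments which it permits in
Sections~\ref{sec:sphere}--\ref{sec:gpa}.

\subsection*{Structure of the paper}
Section~\ref{sec:defs} contains the definitions, and Section~\ref{sec:background}
the background on tent maps together with the results which we quote. In
Section~\ref{sec:sphere} we construct the family and prove~(5). Statement~(1) is
proved in Section~\ref{sec:turb}, statements~(2) and~(3) in
Section~\ref{sec:gpa}, and statement~(4) in Section~\ref{sec:dense}.

\section{Generalized and measurable pseudo-Anosov maps}\label{sec:defs}

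The definitions in this section are those of~\cite{mpa}. A Borel measure is
\emph{OU} (Oxtoby--Ulam) if it has no atoms and is positive on non-empty open
sets. Let $\Sigma$ be a sphere with an OU probability measure~$\mu$, and let
$F\colon\Sigma\to\Sigma$ be a homeomorphism.

\subsection{Pseudo-Anosov and generalized pseudo-Anosov maps}

\begin{defn}[Models]
Take copies of a half-rectangle $(-\delta,\delta)\times[0,\delta')$ indexed by
$\Z/k\Z$, where $k\ge1$. For $x\ge0$, glue $(x,0)$ in each copy to $(-x,0)$ in
the next. The result is a \emph{$k$-pronged model}, whose \emph{center} is the
image of the origin. When $k=2$ it is a rectangle and is called \emph{regular}. A
model carries an area measure, and has partitions into horizontal and into
vertical \emph{leaf segments}, each with its length measure. The leaf segments
through the center are $k$-ods.
\end{defn}

\begin{defns}[Charts, generalized pseudo-Anosov map]
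Consider two partitions of $\Sigma$, into \emph{stable} and \emph{unstable
leaves}, with an OU measure on every leaf which is not a point. A \emph{chart}
at~$z$ is a homeomorphism from a neighborhood $N$ of $z$ onto a model, taking $z$
to the center and $\mu$ to area, such that each path component of the
intersection of a stable (unstable) leaf with~$N$ goes onto a vertical
(horizontal) leaf segment, with its measure going to length.

The map $F$ is \emph{generalized pseudo-Anosov} if there are such partitions, a
finite set~$Z$, and a number $\lambda>1$, for which:
\begin{enumerate}[(a)]
\item each point of $Z$ is a leaf of both partitions;
\item there is a chart at every other point, and it is regular at all but
countably many points; and
\item $F$ permutes the leaves of each partition, multiplying stable measure by
$1/\lambda$ and unstable measure by $\lambda$.
\end{enumerate}
It is \emph{pseudo-Anosov} if we can take $Z=\emptyset$. Compactness then leaves
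only finitely many points without a regular chart.
\end{defns}

\subsection{Measurable pseudo-Anosov maps}

\begin{defns}[Turbulation, tame, transverse]
A \emph{measured turbulation} is a partition of a Borel set of full measure into
\emph{streamlines}. Each streamline is the image of a continuous injection
$\R\to\Sigma$ and carries an OU \emph{stream measure}. The images of bounded
intervals are called \emph{stream arcs}, and must have finite measure. The
turbulation is \emph{tame} if the distance between the ends of a stream arc tends
to zero uniformly with its measure. Two turbulations are \emph{transverse} if
almost every point lies on a streamline of each, and these cross topologically
transversely there.
\end{defns}

\begin{defns}[Tartan, compatible, full]
Fix a transverse pair of turbulations, called stable and unstable. A
\emph{tartan} $R$ is a pair of Borel sets $R^s$ and $R^u$, which are disjoint
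unions of stable and unstable stream arcs respectively (its \emph{fibers}), such
that:
\begin{enumerate}[(a)]
\item each stable fiber meets each unstable fiber just once, transversely or at
an endpoint;
\item with suitable orientations, all fibers of either kind cross the fibers of
the other kind in the same order;
\item the fibers have bounded measure; and
\item $R^s\cup R^u$ lies in an open disk.
\end{enumerate}
Write $R^\pitchfork=R^s\cap R^u$. Given a stable fiber $\mathfrak s$ and an
unstable fiber $\mathfrak u$, following fibers defines a bijection
$(\mathfrak s\cap R^\pitchfork)\times(\mathfrak u\cap R^\pitchfork)\to
R^\pitchfork$. The tartan is \emph{compatible} if all these bijections are Borel
isomorphisms which take the product of the stream measures to~$\mu$.

The pair of turbulations is \emph{full} if the sets $R^\pitchfork$ of countably
many compatible tartans cover almost all of $\Sigma$, and every non-empty open
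set contains a compatible tartan with $\mu(R^\pitchfork)>0$.
\end{defns}

\begin{defn}[Measurable pseudo-Anosov map]
$F$ is \emph{measurable pseudo-Anosov} with \emph{dilatation} $\lambda>1$ if it
preserves $\mu$ and there is a transverse, full pair of tame turbulations, with
all streamlines dense, such that $F$ permutes the streamlines of each,
multiplying stable measure by $1/\lambda$ and unstable measure by~$\lambda$.
\end{defn}

\section{Background}\label{sec:background}

\subsection{Tent maps}
Fix $\lambda\in(\sqrt2,2]$. We use coordinates in which the core tent map is
\[
 f(x)=1-\lambda|x|,\qquad x\in I=[a,b]=[1-\lambda,1].
\]
Thus $f^{-1}(b)=\{0\}$ and $f(b)=a$. Write $\ha=-a$ and
$\PC=\{f^n(0):n\ge1\}$. The fixed point $p=1/(1+\lambda)$ satisfies $0<p<\ha$,
because $\lambda^2>2$.

\begin{lem}\label{lem:leo}
For each $\epsilon>0$ there is an $n$ such that $f^n(J)=I$ for every interval
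$J\subset I$ of length at least~$\epsilon$.
\end{lem}
\begin{proof}
If $0\in J\cap f(J)$, then $f(J)\supset[0,1]$ and $f^2(J)=I$. Otherwise
$|f^2(J)|\ge\lambda^2|J|/2$, and $\lambda^2/2>1$.
\end{proof}

\subsection{Inverse limits}
Let $\hI$ be the space of \emph{threads} $\bx=(x_0,x_1,\dots)$ with
$f(x_{n+1})=x_n$, with metric $d(\bx,\by)=\sum 2^{-n}|x_n-y_n|$ and projections
$\pi_n(\bx)=x_n$. The natural extension is $\hf(\bx)=(f(x_0),x_0,x_1,\dots)$.
Write $[x]=\pi_0^{-1}(x)$. The \emph{cylinder} $\hf^n[y]=\pi_n^{-1}(y)$ has
diameter at most $2^{1-n}$. Every non-empty open set contains $\pi_n^{-1}(J)$ for
some $n$ and some open interval~$J$. So, by Lemma~\ref{lem:leo}, $\hf$ is
topologically mixing and has dense periodic points.

\begin{defns}[Sign sequences, flat arcs]
Let $\phi_\pm(x)=\pm(1-x)/\lambda$. For a sequence of signs $s=(s_1,s_2,\dots)$,
put
\[
 \thr{x,s}=(x,\ \phi_{s_1}(x),\ \phi_{s_2}\phi_{s_1}(x),\ \dots),\qquad
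 \kappa_n(s)=(-s_1)\cdots(-s_n).
\]
We call $s$ \emph{admissible} at $x$ if all entries of $\thr{x,s}$ lie in $I$, so
that it is a thread. The set $J_s$ of such $x$ is a closed interval, possibly
degenerate or empty, and $\{\thr{x,s}:x\in J_s\}$ is a \emph{flat arc}. The
\emph{unimodal order} is defined by $s\prec s'$ if $\kappa_k(s)=1$ at the first
index $k$ with $s_k\ne s_k'$.
\end{defns}

Every thread has the form $\thr{x,s}$, and $s$ is unique if no entry equals~$b$.
This is so when $x\notin\PC$, and also when $x\in\Int J_s$. For $x\notin\PC$ we
identify $[x]$ with the compact set of sequences admissible at~$x$.

\begin{lem}\label{lem:admissible}
If an interval $K\subset I$ misses $\PC$, then the same sequences are admissible
at all points of~$K$.
\end{lem}
\begin{proof}
Since $f(a),f(b)\in\PC$, the interval $\phi_\pm(K)$ contains neither $a$ nor~$b$.
So if it meets $I$ it is contained in $I$, and it again misses $\PC$. Now use
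induction.
\end{proof}

\subsection{Invariant measures}
By the theorems of Lasota and Yorke~\cite{LaY} and Li and Yorke~\cite{LiY}, $f$
has a unique absolutely continuous invariant probability measure
$\varphi(x)\,dx$. It is ergodic, and $\varphi$ has bounded variation. Take
$\varphi$ to be the mean of its one-sided limits on $(a,b)$. Passing to one-sided
limits in the invariance equation gives
\[
 \varphi(x)=\lambda^{-n}\sum_{f^n(y)=x}\varphi(y)\qquad\text{for all }x\notin\PC.
\]
As $\varphi$ is bounded away from zero on some interval, this equation and
Lemma~\ref{lem:leo} show that $\varphi\ge\varphi_0$ on $I\setminus\PC$, for some
$\varphi_0>0$. The equation also shows that, for $x\notin\PC$, there is a measure
$\alpha_x$ on $[x]$ with
\begin{equation}\label{eq:alpha}
 \alpha_x(\hf^n[y])=\lambda^{-n}\varphi(y)\qquad\text{whenever }f^n(y)=x.
\end{equation}
Put $\hmu=\int_I\alpha_x\,dx$. A change of variables gives
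$(\pi_n)_*\hmu=\varphi\,dx$ for every~$n$. So $\hmu$ is the natural extension of
$\varphi\,dx$: it is $\hf$-invariant, ergodic and OU.

\begin{lem}[Holonomy invariance]\label{lem:holonomy}
Let $x<x'$ lie outside $\PC$, and let $E$ be a Borel set of sequences admissible
at both points. Then $\alpha_x(E)=\alpha_{x'}(E)$.
\end{lem}
\begin{proof}
By regularity we may assume that $E$ is compact. Let $E_n$ be the set of initial
words $\omega=s_1\dots s_n$ of its elements, and put
$\phi_\omega=\phi_{s_n}\cdots\phi_{s_1}$. Then
\[
 \alpha_x(E)=\lim_{n\to\infty}\lambda^{-n}\sum_{\omega\in E_n}\varphi(\phi_\omega(x)),
\]
and likewise for $x'$. The open intervals $\phi_\omega((x,x'))$ are disjoint,
since a point in one of them determines $\omega$ by the signs of its iterates. So
the $n$th terms of the two limits differ by at most
$\lambda^{-n}\operatorname{Var}\varphi$.
\end{proof}

\subsection{Quoted results}
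A continuous surjection between compact metric spaces is \emph{monotone} if its
point preimages are connected. Preimages of continua are then continua. A
\emph{near-homeomorphism} is a uniform limit of homeomorphisms. We use four
classical theorems.
\begin{description}
\item[Moore~\cite{Moore}] The quotient of $S^2$ by a closed equivalence relation
is a sphere, provided that every class is connected and has non-empty connected
complement.
\item[Youngs~\cite{Youngs}] A monotone map from one sphere onto another is a
near-homeomorphism.
\item[Brown~\cite{Brown}] The inverse limit of a near-homeomorphism of a compact
metric space is homeomorphic to that space.
\item[Dyer--Hamstrom~\cite{DH,HD}] Let a compact metric space be mapped
continuously onto an interval $\Lambda$, with every fiber a sphere. Suppose that,
for each $\epsilon>0$, any two fibers over sufficiently close points are related
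by a homeomorphism moving points by less than $\epsilon$. Then the space is
homeomorphic, over~$\Lambda$, to $S^2\times\Lambda$.
\end{description}
For statement~(4) we also need, as does~\cite{mpa}, the theorem of Brucks and
Misiurewicz~\cite{BrM}: for Lebesgue almost every $\lambda\in(\sqrt2,2]$, the set
$\PC$ is dense in~$I$.

\section{The lens map and the sphere homeomorphisms}\label{sec:sphere}

\subsection{The lens map}
The \emph{lens} $D$ is obtained from $I\times[0,1]$ by collapsing its left and
right sides to points, called $a$ and $b$. Let $D_x$ be its fiber over $x$, with
ends $x_\ell=(x,0)$ and $x_u=(x,1)$. Put
\[
 S=\partial D,\qquad \gamma=\{x_u:|x|\le\ha\},\qquad
 \ingam=\{x_u:|x|<\ha\},\qquad v=f(a)_\ell.
\]
We identify $D$ with the unit disk by
$(x,t)\mapsto(\cos\vartheta,(2t-1)\sin\vartheta)$, where
$\vartheta=\pi(1-x)/\lambda$. Lengths in $S$ are measured by $|dx|$, which is a
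multiple of arc length. With this identification, the maps $H$, $B$ and $\psi$
below are jointly continuous in the point and the parameter.

\begin{defn}[The lens map $H$]
Let $w(x)=\min\{1,(1+x/\ha)/2\}$, and define $H\colon D\to D$ by
\[
 H(x,t)=\begin{cases}(f(x),\ w(x)\,t)&\text{if }x\le0,\\
 (f(x),\ 1-w(x)\,t)&\text{if }x\ge0.\end{cases}
\]
This is well defined and continuous because $w(a)=0$, and $D_{f(0)}$ and
$D_{f(b)}$ are points.
\end{defn}

\begin{lem}\label{lem:H}\mbox{}
\begin{enumerate}[(a)]
\item $H$ is onto. It collapses $D_0$ to $b$, it identifies $x_u$ with $(-x)_u$
for $|x|\le\ha$, and it makes no other identifications.
\item $H^{-1}(S)=D_0\cup(S\setminus\ingam)$.
\item The $t$-length of $H^n(D_x)$ tends to $0$ uniformly in $x$ as
$n\to\infty$.
\end{enumerate}
\end{lem}
\begin{proof}
For $0<x\le\ha$ we have $w(x)+w(-x)=1$, so $H(D_{-x})$ and $H(D_x)$ are the lower
and upper parts of $D_{f(x)}$, and meet at the image of their upper ends. For
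$\ha\le x<b$, $H$ maps $D_x$ homeomorphically onto $D_{f(x)}$. This gives (a)
and~(b). For~(c), $H$ multiplies lengths in $D_x$ by at most $w(x)\le1$; one of
$x$ and $f(x)$ is at most~$p$; and $w(p)<1$.
\end{proof}

\subsection{The outside map and the sewing of the boundary}
The \emph{outside map} $B\colon S\to S$ is equal to $H$ on $S\setminus\ingam$ and
to $v$ on $\gamma$. It is a monotone circle map of degree one, which collapses
$\gamma$ and stretches the complementary arc uniformly by~$\lambda$.

Attach a second unit disk $D'$ to $D$ along $S$, and regard the union as $S^2$.
For $0\le\xi\le\ha$ let $\chi_\xi$ be the chord of $D'$ from $\xi_u$ to
$(-\xi)_u$. Extend $B$ to $D'$ by making it affine on every chord parallel to
$\chi_{\ha}$. The ends of such a chord go to points symmetric about $v$. Hence
$B$ collapses the convex hull of $\gamma$ to~$v$, and maps the rest of $D'$
homeomorphically onto $D'\setminus\{v\}$.

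Define $\psi\colon D'\to[0,\infty)$ to be the distance to $\chi_{\ha}$ on the
convex hull of $\gamma$, and $0$ elsewhere. Its positive level sets are the
chords $\chi_\xi$ with $\xi<\ha$. The restriction $\beta$ of $B$ to
$\psi^{-1}(0)$ is a monotone map onto $D'$.

\begin{defn}[The relation $\sim$]
For $\zeta,\zeta'\in S^2$, write $\zeta\sim\zeta'$ if $\zeta=\zeta'$, or if both
lie in $D'$ and
\[
 \psi(B^n(\zeta))=\psi(B^n(\zeta'))\qquad\text{for all }n\ge0.
\]
Let $q\colon S^2\to T=S^2/{\sim}$ be the quotient map.
\end{defn}

Since $B$ is constant where $\psi>0$, the sequence $(\psi(B^n(\zeta)))$ is
determined by the position and value of its first non-zero term. The classes in
$D'$ are therefore the sets $\beta^{-j}(\chi_\xi)$, for $j\ge0$ and
$0\le\xi<\ha$, together with $\bigcap_j\beta^{-j}(D')$. Denote their
intersections with $S$ by $C_j(\xi)$ and $\Pi$ respectively. Thus $\Pi$ is the
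compact set of points of $S$ whose $B$-orbits avoid~$\ingam$. Every point of $S$
has one $\beta$-preimage in $S$, except for $v$, which has two. So all of these
intersections are non-empty, and
\begin{equation}\label{eq:count}
 |C_{j+1}(\xi)|=\begin{cases}|C_j(\xi)|+1&\text{if }v\in C_j(\xi),\\
 |C_j(\xi)|&\text{otherwise.}\end{cases}
\end{equation}
As $v$ belongs to only one class, $|C_j(\xi)|\le3$.

\begin{lem}\label{lem:T}
$T$ is a sphere, $q$ is monotone, and $q(D)=T$.
\end{lem}
\begin{proof}
The relation is closed. The classes in $D'$ are continua because $\beta$ is
monotone, and each of them meets $S$. The complement of one of them is the union
of $\Int D$ with continua which meet its closure, and so is connected. Apply
Moore's theorem.
\end{proof}

From now on we regard $T$ as $D/{\sim}$, and classes as subsets of~$D$.

\begin{lem}\label{lem:descend}
Let $\zeta,\zeta'\in D$. If $\zeta\sim\zeta'$ then $H(\zeta)\sim H(\zeta')$. The
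converse holds if neither point lies in $D_0\setminus\{0_\ell\}$. Consequently
$H$ induces a monotone map $\bH\colon T\to T$.
\end{lem}
\begin{proof}
Distinct equivalent points either form a pair $x_u,(-x)_u$ in $\ingam$, and have
the same image, or lie in $S\setminus\ingam$, where $H=B$. This gives the first
statement.

For the converse, suppose first that $H(\zeta),H(\zeta')\in S$. By
Lemma~\ref{lem:H}(b) both points lie in $S\setminus\ingam$, where $\psi=0$ and
$H=B$, so they are equivalent. Otherwise $H(\zeta)=H(\zeta')$, and
Lemma~\ref{lem:H}(a) applies.

Thus the only non-trivial point preimage of $\bH$ is the continuum $q(D_0)$.
\end{proof}

\subsection{The family $F_\lambda$}

\begin{defn}[$\Sigma$, $F$, $\infty$]
Let $\Sigma$ be the space of sequences $z=(z_0,z_1,\dots)$ in $T$ with
$\bH(z_{n+1})=z_n$. Put $\varpi_n(z)=z_n$ and $F(z)=(\bH(z_0),z_0,z_1,\dots)$.
Denote by $\infty$ the fixed point of $F$ all of whose entries are $q(\Pi)$.
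\end{defn}

\begin{thm}\label{thm:family}
Each $\Sigma=\Sigma_\lambda$ is a sphere, and these spheres can be identified
with $S^2$ in such a way that $F=F_\lambda$ depends continuously on~$\lambda$.
\end{thm}
\begin{proof}
$\Sigma$ is a sphere by the theorems of Youngs and Brown. Each $\varpi_n$ is
monotone, since its point preimages are inverse limits of continua. So $q$ and
$\varpi_n$ are near-homeomorphisms.

Let $\Lambda$ be a compact interval of parameters. The relations $\sim$ together
form a closed relation on $S^2\times\Lambda$. The quotient
$\bigsqcup_\lambda T_\lambda$ is therefore a compact metric space, on which $\bH$
is continuous. Its inverse limit is $\bigsqcup_\lambda\Sigma_\lambda$, and the
maps $F_\lambda$ together form a homeomorphism of this space.

Given $\epsilon>0$, choose $n$ and $\delta$ so that two points of
$\bigsqcup_\lambda\Sigma_\lambda$ are $\epsilon$-close whenever their $n$th
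entries are $3\delta$-close. By approximating $q_\lambda$ and $\varpi_n$ with
homeomorphisms, we obtain for each $\lambda$ a homeomorphism
$e_\lambda\colon S^2\to\Sigma_\lambda$ such that $\varpi_ne_\lambda$ is uniformly
$\delta$-close to $q_\lambda$. If $\lambda'$ is close enough to $\lambda$, then
$q_{\lambda'}$ is $\delta$-close to $q_\lambda$, and so
$e_{\lambda'}e_\lambda^{-1}$ moves points by less than~$\epsilon$.

The Dyer--Hamstrom theorem now trivializes the family over $\Lambda$. Divide
$(\sqrt2,2]$ into a sequence of compact intervals, and match the trivializations
at their common endpoints.
\end{proof}

\subsection{The semi-conjugacy}
For $\bx\in\hI$ the segments $H^n(D_{x_n})$ are nested, and by
Lemma~\ref{lem:H}(c) they shrink to a point $\rho(\bx)\in D_{x_0}$. The map
$\rho\colon\hI\to D$ has closed graph, and so is continuous. It satisfies
$\rho\hf=H\rho$, and it is onto because every point of $D$ has a backward
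$H$-orbit. Define
\[
 g\colon\hI\to\Sigma,\qquad g(\bx)=\bigl(q\rho\hf^{-n}(\bx)\bigr)_{n\ge0}.
\]
Then $g$ is continuous and $g\hf=Fg$. Since each $\varpi_ng$ is onto, so is $g$.
Write $\cE=\rho^{-1}(S)$ and $D^*=\bigcup_{x\notin\PC}D_x$.

\begin{lem}\label{lem:g}\mbox{}
\begin{enumerate}[(a)]
\item If $\hf^{-n}(\bx)\notin\cE$ for infinitely many $n$, then
$g^{-1}(g(\bx))=\{\bx\}$.
\item There is a continuous map $\sigma\colon D^*\to\Sigma$ with $\sigma\rho=g$
on $\rho^{-1}(D^*)$. It satisfies $\varpi_0\sigma=q$, and
$\sigma(\zeta)=\sigma(\zeta')$ if and only if $\zeta\sim\zeta'$.
\item If $x\notin\PC$, then $\rho_*\alpha_x$ is OU on $D_x$, and the
$t$-coordinate of $\rho\thr{x,s}$ is non-decreasing in $s$ for the unimodal
order.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Points of $\Int D$ are equivalent only to themselves. So $g(\by)=g(\bx)$
forces $y_n=x_n$ for infinitely many $n$, and hence for all~$n$.

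(b) If $x_0,y_0\notin\PC$, then $x_n,y_n\ne0$ for $n\ge1$. Repeated use of
Lemma~\ref{lem:descend} shows that $\rho(\bx)\sim\rho(\by)$ if and only if
$g(\bx)=g(\by)$. So $\sigma$ is well defined, and it is continuous because $\rho$
is a closed map.

(c) The map $\rho$ takes the cylinders $\hf^n[y]\subset[x]$ onto the segments
$H^n(D_y)$. These are non-degenerate and tile $D_x$, and their lengths tend to
zero. So every subsegment of $D_x$ contains a tile, while every point lies in at
most two tiles of each level. By~\eqref{eq:alpha}, $\rho_*\alpha_x$ is OU.
Finally, $H$ lays fibers with $x<0$ below those with $x>0$, and reverses the
orientation only of the latter. This is the rule defining the unimodal order.
\end{proof}

\begin{thm}\label{thm:dynamics}
The measure $\mu=g_*\hmu$ is OU, $F$-invariant and ergodic. The map $F$ is
topologically mixing, has dense periodic points, and has topological entropy
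$\log\lambda$.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:g}(c) we have $\hmu(\cE)=0$, so by~(a) the map $g$ is an
isomorphism of measure-preserving systems. Everything but the entropy is now
inherited from $\hf$. Since $f$ is $\lambda$-Lipschitz,
$h(F)\le h(\hf)=h(f)\le\log\lambda$. The intervals of monotonicity of $f^n$ have
measure $O(\lambda^{-n})$, so the entropy of $\varphi\,dx$, and hence that of
$\mu$, is at least $\log\lambda$. The variational principle completes the proof.
\end{proof}

\section{The invariant turbulations}\label{sec:turb}

Stable streamlines will be assembled from the fibers of $D$, and unstable ones
from flat arcs. No assumption is made on~$\lambda$.

\subsection{The stable turbulation}
Let $V$ be the set of $x\in I$ whose orbit is dense and misses $\PC$. It
satisfies $f^{-1}(V)=V$, and has full measure by ergodicity. For $x\in V$ put
\[
 A_x=g([x])=\sigma(D_x),\qquad \mathring A_x=\sigma(\{x\}\times(0,1)),\qquad
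 \ell_x=\bigcup_{n\ge0}F^{-n}(A_{f^n(x)}).
\]
Give $F^{-n}(A_{f^n(x)})$ the measure $\lambda^n(F^{-n}g)_*\alpha_{f^n(x)}$.
By~\eqref{eq:alpha} these measures are consistent, and so define a measure
on~$\ell_x$.

\begin{lem}\label{lem:stable}
The sets $\ell_x$ are the streamlines of a tame turbulation. Each is dense and
has infinite measure in both directions, and $F$ permutes them, multiplying
measure by $1/\lambda$. The sets $A_x$ and $\mathring A_x$ are stream arcs.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:g}(b), the $\mathring A_x$ are disjoint open arcs. For $y$ near
$p$ we have $0<w(y)<1$ and $H(y,t)=(f(y),1-w(y)t)$, so that
$H^2(D_y)\subset\Int D$. The orbit of $x\in V$ comes near $p$, so for some $n$
the map $H^n$ embeds $D_x$ in $\Int D$. Hence $A_x$ is an arc, and
$F^n(A_x)\subset\mathring A_{f^n(x)}$.

Thus $\ell_x$ is an increasing union of arcs, each contained in the interior of a
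later one, and so is a continuous injective image of $\R$. If $\ell_x$ meets
$\ell_{x'}$, then $\mathring A_{f^n(x)}$ meets $\mathring A_{f^n(x')}$ for
large~$n$, so $f^n(x)=f^n(x')$ and $\ell_x=\ell_{x'}$. The union of these lines
is $\bigcup_nF^{-n}\varpi_0^{-1}q(V\times(0,1))$, a Borel set. It has full
measure because it contains $g(\pi_0^{-1}(V))$. The stream measures are OU by
Lemma~\ref{lem:g}(c) and finite on stream arcs, and the action of $F$ is clear
from their definition.

Fix $n\ge0$. The line $\ell_x$ is tiled, bi-infinitely, by the arcs
$F^n(A_y)=g(\pi_n^{-1}(y))$ for which $f^{n+k}(y)=f^k(x)$ for some $k \geq 0$. Such
points $y$ are dense in~$I$ by Lemma~\ref{lem:leo}. As $n$ is arbitrary,
$\ell_x$ is dense. Each tile has measure at least $\lambda^{-n}\varphi_0$. So
both ends of $\ell_x$ have infinite measure, and a stream arc of measure less
than $\lambda^{-n}\varphi_0$ lies in two adjacent tiles. The diameters of the
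tiles tend to zero uniformly as $n\to\infty$, which proves tameness.
\end{proof}

\subsection{The unstable turbulation}

\begin{defn}[$G_\epsilon$, good threads]
Let $G_\epsilon$ be the compact set of threads $\bx$ with
\[
 d(\bx,\cE)\ge\epsilon\qquad\text{and}\qquad
 \dist(x_n,\{a,b\})\ge\epsilon\lambda^{-n}\quad\text{for all }n\ge0.
\]
A thread $\bx$ is \emph{good} if, for some $\epsilon>0$, there are infinitely
many $N\ge0$ with $\hf^{-N}(\bx)\in G_\epsilon$.
\end{defn}

\begin{lem}\label{lem:good}
The good threads form an invariant Borel set of full measure, and
$g^{-1}(g(\bx))=\{\bx\}$ for each of them. If $\bx=\thr{x,s}$ is good and
$x\notin\PC$, then $x\in\Int J_s$ and $\bx\notin\cE$.
\end{lem}
\begin{proof}
The condition on $x_n$ fails on a set of measure at most
$2\epsilon\lambda^{-n}\sup\varphi$, and $\cE$ is closed and null. So
$\hmu(G_\epsilon)\to1$ as $\epsilon\to0$, and almost every thread is good by
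Poincar\'e recurrence. Lemma~\ref{lem:g}(a) applies to good threads.

If $x\notin\PC$ then no entry of $\bx$ is $a$ or $b$. So
$\lambda^n\dist(x_n,\{a,b\})$ is bounded away from zero, which says that
$x\in\Int J_s$. Also $x_n\ne0$ for $n\ge1$. If $\bx$ were in $\cE$,
Lemma~\ref{lem:H}(b) would then put its whole backward orbit in~$\cE$.
\end{proof}

Let $\bx=\thr{x_0,s}$ be good. For $\tau\in\R$, let $u_\bx(\tau)$ be the thread
whose $n$th entry is
\[
 x_n+\kappa_n(s)\lambda^{-n}\tau\qquad\text{for all large }n.
\]
It exists because each of these numbers is the image of the previous one under
$\phi_{s_n}$, and they lie in $I$ for $n\ge N$ as soon as
$\hf^{-N}(\bx)\in G_\epsilon$ and $\epsilon\lambda^N\ge|\tau|$. Note that
\begin{equation}\label{eq:flat}
 u_\bx(\tau)=\thr{x_0+\tau,s}\qquad\text{whenever }x_0+\tau\in J_s.
\end{equation}

\begin{lem}\label{lem:unstable}
The lines $gu_\bx(\R)$, with Lebesgue measure in the parameter $\tau$, are the
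streamlines of a tame turbulation, whose union is the image of the set of good
threads. Each is dense, and $F$ permutes them, multiplying measure by~$\lambda$.
\end{lem}
\begin{proof}
The map $u_\bx$ is injective. It is $2$-Lipschitz, because $f$ is
$\lambda$-Lipschitz and so each $\pi_nu_\bx$ is $\lambda^{-n}$-Lipschitz. Fix
$\tau$. If $N$ is large and $\hf^{-N}(\bx)\in G_\epsilon$, then
$\hf^{-N}(u_\bx(\tau))\in G_{\epsilon/2}$. So $u_\bx(\tau)$ is good. The large
entries of a good thread are non-zero, so the tail of its sign sequence is unique,
and for $u_\bx(\tau)$ it is the tail of~$s$. It follows that the line through
$u_\bx(\tau)$ is the line through $\bx$, reparametrized by an isometry of~$\R$.
Similarly $\hf u_\bx(\tau)=u_{\hf(\bx)}(\pm\lambda\tau)$.

The lines therefore partition the set of good threads, on which $g$ is injective.
The image of this set is Borel, by the Lusin--Souslin theorem, and has full
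measure. Tameness follows from the Lipschitz bound and the uniform continuity
of~$g$. Finally, $\pi_Nu_\bx(\R)$ contains an interval of length $2\epsilon$ for
infinitely many~$N$. By Lemma~\ref{lem:leo}, $\pi_nu_\bx(\R)=I$ for every $n$, so
the line is dense.
\end{proof}

\subsection{$F$ is a measurable pseudo-Anosov map}

\begin{thm}\label{thm:mpa}
The two turbulations are transverse and full. Hence $F$ is measurable
pseudo-Anosov with dilatation~$\lambda$.
\end{thm}
\begin{proof}
\emph{Transversality.} Almost every point has the form $z=g(\bx)$ with $\bx$ good
and $x_0\in V$. By Lemma~\ref{lem:good}, $z$ lies in the open set
$\varpi_0^{-1}q(\Int D)$. On this set the lens coordinate $x$ is a continuous
function, and its level set through $z$ is $\mathring A_{x_0}$. By the
Schoenflies theorem, this arc cuts a small disk about $z$ into two components, on
each of which $x-x_0$ has constant sign. By~\eqref{eq:flat}, $x-x_0=\tau$ along
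the unstable streamline near $z$. So this streamline passes from one component to
the other.

\emph{Tartans.} Given a non-trivial compact interval $J\subset I$, let $E$ be the
Borel set of sequences $s$ such that $J\subset\Int J_s$ and $\thr{x,s}$ is good
for one, and so for every, $x\in J$. Let $R_J$ have unstable fibers
$\{g\thr{x,s}:x\in J\}$ for $s\in E$, and stable fibers $\mathring A_x$ for
$x\in J\cap V$.

The map $(x,s)\mapsto g\thr{x,s}$ is continuous and injective on $J\times E$, and
so is a Borel isomorphism onto $R_J^u$. By Lemma~\ref{lem:good}, the fibers
labeled $x$ and $s$ meet exactly at $g\thr{x,s}$, and we have just seen that they
are transverse there. Unstable fibers cross stable ones in order of $x$. Stable
fibers cross unstable ones in the unimodal order, by Lemma~\ref{lem:g}(c). The
fibers have measure at most $\max(|J|,\sup\varphi)$. They lie in the disk
$\Sigma\setminus\{\infty\}$, since each of their points has an entry in
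$q(\Int D)$. So $R_J$ is a tartan.

In the coordinates $(x,s)$ we have $R_J^\pitchfork=(J\cap V)\times E$. The
measure on each unstable fiber is $dx$. The measure on each stable fiber is
$\alpha_x|_E$, which does not depend on $x$ by Lemma~\ref{lem:holonomy}. Since
$\hmu=\int\alpha_x\,dx$, their product is $\mu$. So $R_J$ is compatible.

\emph{Fullness.} Let $J'\subset I$ be an open interval. By Lemma~\ref{lem:good},
the sets $R_J^\pitchfork$, where $J\subset J'$ has rational endpoints, cover
almost all of $g(\pi_0^{-1}(J'))$. Taking $J'=(a,b)$ gives the first condition.
Any non-empty open set contains $F^ng(\pi_0^{-1}(J'))$ for some $n$ and $J'$, and
so contains $F^n(R_J)$ for some $R_J$ of positive measure. This is again a
compatible tartan, because $F$ preserves $\mu$ and scales the two stream measures
by reciprocal factors.
\end{proof}

\section{The pseudo-Anosov and generalized pseudo-Anosov cases}\label{sec:gpa}

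We first find charts, for arbitrary $\lambda$, away from a closed invariant
set~$Z$. We then identify parameters for which $Z$ is finite, and parameters for
which there are charts at its points too.

\subsection{Flat charts}

\begin{defn}[Flat chart]
A \emph{flat chart} at $z\in\Sigma$ is a homeomorphism from an open neighborhood
$N$ of $z$ onto a model, taking $z$ to the center and $\mu$ to area, which maps
each stable (unstable) stream arc contained in $N$ into a vertical (horizontal)
leaf segment, with stream measure going to length.
\end{defn}

Composing with $F$ and with $(x,y)\mapsto(\lambda x,y/\lambda)$ turns a flat
chart at $z$ into one at $F(z)$, and conversely.

\begin{lem}\label{lem:atlas}
Away from centers, changes of coordinates between flat charts are locally of the
form $(x,y)\mapsto(\pm x+c,\pm y+c')$. If there is a flat chart at every point
outside a finite invariant set, then $F$ is generalized pseudo-Anosov. If there
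is one at every point, then $F$ is pseudo-Anosov.
\end{lem}
\begin{proof}
Take a small rectangle in one chart which lies in the domain of another.
Streamlines are dense and have infinite measure in both directions, so a dense
set of its horizontals are unstable stream arcs. The change of coordinates maps
these isometrically to horizontals, and by continuity it does so to all
horizontals. The same holds for verticals, which proves the first statement.

The leaf segments of the charts therefore fit together into leaves, with
well-defined length measures which $F$ scales by $\lambda^{\pm1}$. We make each
point of the finite set a leaf by itself. Every other leaf meets a chart in
countably many leaf segments, which are thus the path components of the
intersection. Singular points are isolated in the complement of the finite set,
and so are countable in number.
\end{proof}

\begin{lem}\label{lem:rect}
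Let $K\subset I$ be an open interval which misses $\PC$. Then $\bigcup_{x\in K}D_x$
has coordinates $(x,y)\in K\times[0,h_K]$, for some $h_K>0$, in which $\rho_*\hmu$ is
area, each $\rho_*\alpha_x$ is vertical length, and the images of flat arcs are
horizontal.
\end{lem}
\begin{proof}
By Lemmas~\ref{lem:admissible} and~\ref{lem:holonomy}, the set $E_K$ of sequences
admissible at $x\in K$, and the measure $\alpha=\alpha_x$ on it, are independent
of $x$. Put $h_K=\alpha(E_K)$ and $y(s)=\alpha\{s':s'\prec s\}$. By
Lemma~\ref{lem:g}(c), $y(s)$ is the $\rho_*\alpha_x$-measure of the part of $D_x$
below $\rho\thr{x,s}$, and this measure is OU. So $(x,s)\mapsto\rho\thr{x,s}$ and
$(x,s)\mapsto(x,y(s))$ are proper maps from $K\times E_K$, onto
$\bigcup_{x\in K}D_x$ and $K\times[0,h_K]$ respectively, with the same point
preimages. The induced homeomorphism gives the coordinates.
\end{proof}

Let $\Omega$ be the set of threads all of whose entries lie in $\overline{\PC}$,
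and define the invariant set
\[
 Z=g(\Omega)\cup\{\infty\}.
\]

\begin{thm}\label{thm:charts}
There is a flat chart at every point $z\notin Z$. If $0_u$ is periodic
under~$B$, the chart can be taken to be regular.
\end{thm}
\begin{proof}
The compact sets $\{\bx:\varpi_ng(\bx)=z_n,\ x_n\in\overline{\PC}\}$ decrease to
$g^{-1}(z)\cap\Omega=\emptyset$, so they are eventually empty. As $\rho$ is onto,
for large $n$ the class $z_n$ has no point over $\overline{\PC}$. Also $z_n\ne
q(\Pi)$ for large $n$. Replacing $z$ with $F^{-n}(z)$, we may assume that both
statements hold for all~$n\geq 0$.

The classes with no point over $\overline{\PC}$ form an open subset of $T$. By
Lemma~\ref{lem:g}(b), $\varpi_0$ is injective over this set, and so is a
homeomorphism there. Thus $\sigma$ identifies a neighborhood of $z$ with
$U/{\sim}$, for any small saturated neighborhood $U$ of the class $z_0$ in~$D$.
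Give $U$ the coordinates of Lemma~\ref{lem:rect}. Then $\mu$ is area, and stable
stream arcs are made of vertical segments. Unstable stream arcs are horizontal
and avoid $S$, by Lemma~\ref{lem:good} and~\eqref{eq:flat}. In both cases stream
measure is length. If $z_0$ is a point of $\Int D$, we have a regular flat chart.

Otherwise $z_0=C_j(\xi)$ for some $j$ and $\xi$. Call a short open arc of $S$
with an endpoint in $C_j(\xi)$ a \emph{side}. We claim that the $2|C_j(\xi)|$
sides of any sufficiently small length are matched in pairs, and that the class
of a point on a side consists of that point and the point at the same distance
along the matching side.

For $j=0$ the matching is $x_u\mapsto(-x)_u$. For the inductive step, shorten the
sides of $C_j(\xi)$ so that they avoid $v$. The sides of $C_{j+1}(\xi)$ outside
$\gamma$ are mapped by $\beta$ bijectively onto those of $C_j(\xi)$, with uniform
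stretch $\lambda$, and so inherit the matching. There are further sides only when
$v\in C_j(\xi)$. These are the two ends of $\ingam$, which are matched by
$x_u\mapsto(-x)_u$. This proves the claim.

We can therefore take $U$ to consist of $|C_j(\xi)|$ half-rectangles, glued
isometrically along the halves of their bases. The gluing arranges them in
cycles. There is only one cycle, since a point of a surface does not locally
separate it. So $U/{\sim}$ is a $|C_j(\xi)|$-pronged model.

Finally, suppose that $0_u$ is periodic. Its orbit has no other point in
$\gamma$, because $B$ is injective on a periodic orbit. So $v=B(0_u)$ belongs to
some $C_i(0)$. By~\eqref{eq:count}, $|C_j(\xi)|=2$ for every $\xi$ and every
$j>i$. We can arrange that $j>i$ by pulling $z$ back further: no class $z_n$
contains $b$, so $z_n=C_{j+n}(\xi)$.
\end{proof}

\subsection{Generalized pseudo-Anosov maps}

\begin{thm}\label{thm:gpa}
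If $\PC$ is finite, or if $v\in\Pi$, then $F$ is generalized pseudo-Anosov.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:atlas} and Theorem~\ref{thm:charts}, it is enough to show that
$Z$ is finite. If $\PC$ is finite, then $\Omega$ is a single periodic orbit.

Suppose that $v\in\Pi$. Then $b\in\Pi$, since $B$ maps $b$ to $a$ and $a$ to~$v$.
As $\Pi$ is compact and $H(\Pi)\subset\Pi$, it meets $D_x$ for every
$x\in\overline{\PC}$. So if $\bx\in\Omega$, then $\Pi$ meets every segment
$H^n(D_{x_n})$, and hence $\rho(\bx)\in\Pi$. The same applies to each
$\hf^{-n}(\bx)$, so $g(\bx)=\infty$ and $Z=\{\infty\}$.
\end{proof}

\subsection{Pseudo-Anosov maps}

\begin{thm}\label{thm:pa}
If $0_u$ is periodic under $B$, then $F$ is pseudo-Anosov.
\end{thm}
\begin{proof}
If the least period is $n$, then $H^n(a)=0_u$, so $f^{n+2}(0)=0$. Thus $\PC$ and
$Z$ are finite. By Theorem~\ref{thm:charts} there are regular flat charts outside
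$Z$, and it remains to find flat charts at the points of~$Z$.

Let $P$ be the disjoint union of the rectangles $\overline K\times[0,h_K]$, over
the finitely many components $K$ of $I\setminus\PC$. Define $r\colon P\to\Sigma$
by $r(x,y(s))=g\thr{x,s}$ for $s\in E_K$. This agrees with $\sigma$ when
$x\in K$, and so by continuity it is well defined on the closed rectangles. It is
continuous, and it is onto because its image is closed and dense. It is injective
on $\Int P$, where its inverse gives flat charts.

\emph{The map $r$ is finite-to-one.} Since $v\notin\Pi$, the set $\Pi$ misses
$\gamma$, and $B|_\Pi$ is a homeomorphism whose inverse divides small distances
by~$\lambda$. Pulling back a finite cover of $\Pi$ by small sets shows that $\Pi$
is finite. So the classes have bounded size. Distinct threads differ in all large
entries, and therefore $g$ is finite-to-one.

Next suppose that $\thr{x,s}=\thr{x,s'}=\bx$, where $x\in\overline K$, and
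$s,s'\in E_K$ first differ at index $k$. Then $x_k=0$. For $x'\in K$, the entries
of $\thr{x',s}$ and $\thr{x',s'}$ lie on opposite sides of the entries of $\bx$,
from index $k$ until the next zero of~$\bx$. But a zero is preceded by $b$, which
has points of $I$ on one side only. So $x_k$ is the last zero of $\bx$, and at
most two sequences in $E_K$ give the same thread.

\emph{The sides of $P$ are glued isometrically.} Let $Z'$ be the union of $Z$
with the images of the corners, and let $e\in\partial P\setminus r^{-1}(Z')$. By
Lemma~\ref{lem:atlas} and continuity, $r$ has the form $(\pm x+c,\pm y+c')$ on a
half-disk about $e$, when read in a regular flat chart at $r(e)$. Small
neighborhoods of the preimages of $r(e)$ have images with disjoint interiors, and
these images cover a neighborhood of $r(e)$. So there is exactly one other
preimage $e'$, and it contributes the complementary half-disk.

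The involution $e\mapsto e'$ is a local isometry. It therefore pairs off
isometrically the finitely many segments which make up
$\partial P\setminus r^{-1}(Z')$, horizontal with horizontal and vertical with
vertical. Each point of $Z'$ thus has a neighborhood made of finitely many
quarter-squares, glued in this way along their sides. As before they form a single
cycle, and so give a flat chart.
\end{proof}

\subsection{The parameters}

\begin{lem}\label{lem:params}
The set of $\lambda$ for which $\PC$ is finite is dense. The set for which
$v\in\Pi$ is uncountable. The set for which $0_u$ is periodic under $B$ is
countably infinite and discrete.
\end{lem}
\begin{proof}
Let $s_n$ be the sign of $f^n(0)$, chosen arbitrarily if $f^n(0)=0$. Induction
gives the kneading identity (compare~\cite{MT})
\[
 \sum_{k=0}^{n-1}\kappa_k(s)\lambda^{-k}=\kappa_{n-1}(s)\lambda^{1-n}f^n(0).
\]
So, for each $n\geq 1$, only finitely many parameters satisfy $f^n(0)=0$. If $0$
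were non-periodic throughout an interval of parameters, then $s$ would be
constant there, and the non-zero power series $\sum\kappa_k(s)\lambda^{-k}$ would
vanish on that interval. This is impossible, and the first statement follows.

For $\lambda=2$, $B$ fixes $a$. For $\lambda<2$ it has no fixed point: we have
$v\notin\gamma$, and a fixed point outside $\gamma$ would lie over $p$, whereas
$B(p_\ell)=p_u\in\gamma$. The rotation number of $B$ depends continuously on
$\lambda$, and so takes every value in some non-trivial interval. If $v\notin\Pi$
then $v$ is periodic, and the rotation number is rational. This proves the second
statement.

Let $m/n$ lie in the interior of that interval. Choose lifts $\widetilde B$ of $B$
and $\tilde c$ of $0_u$ to the universal cover of $S\cong\R/\Z$, continuously
in~$\lambda$. Then $\widetilde B^n(\tilde c)-\tilde c-m$ is positive where the
rotation number exceeds $m/n$, and negative where it is smaller. So it vanishes at
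some parameter. There $0_u$ is periodic and the rotation number is $m/n$. Hence
$0_u$ is periodic for infinitely many parameters.

Suppose that $0_u$ has period $n$ at $\lambda_0$. At nearby parameters
$B^n(0_u)\in\ingam$, so if $0_u$ is periodic then $B^n(0_u)=0_u$. This implies
that $f^k(0)=0$ for some $1\le k\le n+2$, which holds for only finitely many
parameters. So the set is discrete, and therefore countable.
\end{proof}

Statements~(2) and~(3) follow from this lemma and Theorems~\ref{thm:pa}
and~\ref{thm:gpa}.

\section{The case of a dense critical orbit}\label{sec:dense}

The parameters for which $\PC$ is dense in $I$ are defined by countably many open
conditions, and have full measure by~\cite{BrM}. So they form a dense $G_\delta$
set. Fix such a parameter. Then $0\notin\PC$, and
\begin{equation}\label{eq:dense}
 \text{every non-empty open subset of $\hI$ contains $\hf^n[0]$ for infinitely
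 many $n$,}
\end{equation}
because $\hf^{m+k}[0]\subset\pi_m^{-1}(J)$ whenever $f^k(0)\in J$.

In~\cite{mpa}, the failure of local regularity means the absence of foliated
charts. We rule out the following weaker kind of chart, which involves only one
turbulation and no measures.

\begin{defn}[Locally regular]
A turbulation is \emph{locally regular} at $z$ if some homeomorphism from a
neighborhood $N$ of $z$ onto an open rectangle maps every stream arc contained in
$N$ into a line parallel to one fixed side.
\end{defn}

\begin{lem}\label{lem:hairpin}
Neither turbulation is locally regular at any point.
\end{lem}
\begin{proof}
Given a non-empty open set $N$, we find stream arcs in a compact subset of $N$
whose diameters are bounded away from zero, but for which the distance between
the ends tends to zero. Straight segments cannot behave in this way.

For small $x\in V$, the set $F^{-1}(A_{f(x)})=\sigma(D_x\cup D_{-x})$ is a stable
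stream arc with ends $\sigma(x_\ell)$ and $\sigma((-x)_\ell)$. As $x\to0$, these
arcs converge to the non-trivial continuum $\sigma(D_0)=g([0])$, and both ends
converge to $\sigma(0_\ell)$. Now apply $F^n$, where $n$ is chosen
by~\eqref{eq:dense} so that $F^ng([0])\subset N$.

For the unstable turbulation, recall that each line $u_\by(\R)$ projects onto
$I$. So there is a good thread $\bx\in[0]$. By Lemma~\ref{lem:good}
and~\eqref{eq:flat}, there is an $\epsilon>0$ with $\pi_0u_\bx(\tau)=\tau$ for
$|\tau|\le\epsilon$. For $0\le\tau\le\epsilon$ consider the stream arcs
\[
 \Gamma_n(\tau)=F^ngu_\bx([-\tau,\tau]).
\]
Both ends of $\Gamma_n(\tau)$ lie in $g(\hf^{n-1}[f(\tau)])$, so the distance
between them tends to zero as $n\to\infty$, uniformly in $\tau$. On the other hand
$\diam\Gamma_n(\epsilon)\to\diam\Sigma$, by Lemma~\ref{lem:leo}.

Choose a closed ball of radius $2\delta<\diam\Sigma$ inside $N$.
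By~\eqref{eq:dense}, $F^ng(\bx)$ is within $\delta$ of its center for infinitely
many $n$. For large such $n$, choose $\tau_n$ with
$\diam\Gamma_n(\tau_n)=\delta$. These arcs lie in the ball, and are as required.
\end{proof}

\begin{thm}\label{thm:notgpa}
$F$ is not generalized pseudo-Anosov with respect to any OU measure.
\end{thm}
\begin{proof}
Suppose that it is. We first check that arcs in stable leaves whose measures tend
to zero have diameters tending to zero. If not, a sequence of them converges in
the Hausdorff metric to a non-trivial continuum. Being uncountable, this contains
a point with a regular chart. The arcs come arbitrarily close to that point and
leave a fixed small rectangle about it, so their measures are bounded away from
zero, a contradiction.

Now take a regular chart, and a closed stream arc $A$ of our stable turbulation
in the interior of its domain. Enclose $A$ in a compact rectangle of the chart,
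and let $W$ be the union of the verticals of this rectangle which meet $A$. By
tameness $\diam F^n(A)\to0$. By the previous paragraph, the diameters of the
$F^n$-images of the verticals tend to zero uniformly. So $\diam F^n(W)\to0$. Since
$F$ is mixing, $W$ has empty interior, and so $A$ is vertical. The stable
turbulation is thus locally regular in the chart, contradicting
Lemma~\ref{lem:hairpin}.
\end{proof}

\begin{lem}\label{lem:meager}
The complement of the unstable turbulation contains a dense $G_\delta$ set.
\end{lem}
\begin{proof}
The unstable streamlines are covered by the compact sets $F^ng(G_{1/k})$, for
$n\ge0$ and $k\ge1$. By Baire's theorem it is enough to show that each
$g(G_\epsilon)$ has empty interior. Suppose that it contains a non-empty open set
$U$. The good threads in $g^{-1}(U)$ then lie in $G_\epsilon$, by
Lemma~\ref{lem:good}. They are dense in $g^{-1}(U)$, so
$g^{-1}(U)\subset G_\epsilon$. But by~\eqref{eq:dense}, $g^{-1}(U)$ contains
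threads with an entry equal to~$b$.
\end{proof}

These three results give statement~(4). Together with Theorems~\ref{thm:family},
\ref{thm:dynamics} and~\ref{thm:mpa} and the results of Section~\ref{sec:gpa},
they complete the proof of the theorem stated in the introduction.

\end{document}
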